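\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb R}
\def\dbar{\overline{d}}
\def\eps{\varepsilon}
\def\COV{\mathop{\rm COV}}
\def\VAR{\mathop{\rm VAR}}
\def\qed{\hfill $\Box$}

\begin{document}
\title{Necessary Conditions for Good Codes of IID Sources
by a Centroid Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given of the Mao--Gray--Linder necessary conditions
for asymptotically optimal stationary codes. One projection inequality
yields the moment conditions, the convergence to Shannon optimal
distributions, and the asymptotic uncorrelation of the reproduction.
Uncorrelation is obtained for every IID source of finite variance,
with an explicit bound that is uniform in the lag. The product form of
the higher-order limits is proved under a uniqueness property that is
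also shown to be necessary.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{source} code that comes close to the distortion-rate
function has little freedom in the statistics of its output. For an
independent identically distributed (IID) source and squared error,
Pearlman~\cite{Pearlman} proposed that the reproduction must have
nearly the Shannon optimal marginal and must be nearly white. The main
result of Mao, Gray, and Linder~\cite{MGL} is that these properties
are necessary for asymptotically optimal stationary codes. They are
Conditions 3a and 4 in a list that also contains a process condition
based on~\cite{GL} (Condition 1), moment conditions (Condition 2), and
a corollary on higher-order distributions (Condition 3b).

The argument of~\cite{MGL} extracts a convergence statement from the
proof of Csisz\'ar's existence theorem~\cite{Csiszar}, controls moments
by optimizing affine modifications of the decoder, deduces convergence
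in transportation distance, passes to higher dimensions, and finally
applies a continuity lemma for covariances. The last step is carried
out only when the Shannon optimal distribution is unique. In related
work on block codes, Weissman and Ordentlich~\cite{WO} proved
convergence of $k$th order empirical distributions when the $k$th order
optimizer is unique. Schieler and Cuff~\cite{SC} and Kostina and
Verd\'u~\cite{KV} studied the conditional law of the source given the
reproduction.

We use two familiar ideas instead. The first is the centroid property
of quantizers~\cite{GG}. The second is that showing the decoder all
source symbols on one side of the current one does not help it when the
source is IID. This is the converse for coding with
feedforward~\cite{WM,VP}. Together they force the error of a good code
to be nearly orthogonal both to the reproduction process and to those
source symbols. Conditions 2 and 4 then take a few lines each, with no
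compactness argument and no mention of an optimizing distribution.
Condition 3a follows without Csisz\'ar's theorem.

Conditions 1, 2, 3a, and 4 are proved here in the full generality in
which~\cite{MGL} states them. Condition 3b needs a qualification.
Corollary 2 of~\cite{MGL} takes an $N$-dimensional Shannon optimal
limit to be a product, a step that is not proved there. We prove the
product form under a property called strong uniqueness, and we show
that the corollary is false for any source and rate lacking that
property. Thus every true instance of the corollary is covered. We also
verify strong uniqueness for all sources except those whose support is
infinite and has no finite accumulation point. Whether it can fail for
such a source is not settled here.

Section~\ref{sect:prelim} fixes notation and lists the standard facts
used. Section~\ref{sect:necessary} proves the conditions. The
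appendices concern only the scope of strong uniqueness.

\section{Preliminaries}\label{sect:prelim}

\subsection{Stationary codes and distortion}
The source $X=\{X_k\}$ is real, stationary, and ergodic, with marginal
$\mu$ and variance $0<\sigma^2<\infty$. Write
$X_i^j=(X_i,\ldots,X_j)$, $X^N=X_0^{N-1}$, and
$\|W\|=(EW^2)^{1/2}$. A stationary or sliding-block code is a pair of
measurable maps producing
\[
U_k=f(T^kX)\in B,\qquad Y_k=g(T^kU)\in\R,
\]
where $T$ is the shift and $B$ is an alphabet of size $2^R$. We take
$R>0$, since at rate zero the reproduction $Y$ is just a constant. Let
$D=D_X(R)$ be the value of the Shannon distortion-rate function, and
define the error and the excess distortion by
\[
e_k=X_k-Y_k,\qquad \eps=\|e_0\|^2-D .
\]
A sequence of codes is \emph{asymptotically optimal} (a.o.) if
$\eps\to0$. The index of the sequence is suppressed, and unmarked
limits are taken along it.

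\subsection{Distances}
The transportation cost $\mathcal T_2$ between two distributions on
$\R^N$ is the least mean squared Euclidean distance over their
couplings. For stationary processes, $\dbar(X,Y)$ is the infimum of
$\|X_0-Y_0\|^2$ over stationary couplings, and $\dbar_0$ is its analog
for Hamming distortion. The Kolmogorov--Sinai entropy rate, which
stationary coding cannot increase, is written $\overline H$.

\subsection{Information and distortion-rate functions}
Besides the chain rule and data processing, we use two properties of
mutual information. It is continuous along increasing sequences of
$\sigma$-fields~\cite{Gray}, and it is lower semicontinuous under weak
convergence of joint distributions~\cite{Posner}.

The function $D_X$ is convex and decreases to zero, so it is strictly
decreasing where positive, and $D<\sigma^2$. The converse coding
theorem~\cite{Gray} says that for a stationary pair $(X,W)$ and $r>0$,
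\begin{equation}\label{eq:converse}
\overline H(W)\le r\quad\Longrightarrow\quad\|X_0-W_0\|^2\ge D_X(r).
\end{equation}
If $X$ is IID, then for every $N$
\begin{equation}\label{eq:drf}
ND=\inf\Bigl\{\sum_{i<N}\|X_i-W_i\|^2:\ I(X^N;W^N)\le NR\Bigr\}.
\end{equation}
The law of a minimizing $W^N$ is an $N$-dimensional \emph{Shannon
optimal reproduction distribution}.

\section{Necessary Conditions for Asymptotically Optimal Codes}
\label{sect:necessary}

The first lemma places the output of a good decoder near a centroid.

\begin{lemma}\label{lemma:key}
Let $V=(U,X_1,X_2,\ldots)$ if $X$ is IID, and $V=U$ otherwise, where
$U$ is the whole encoded process. In the IID case,
\begin{equation}\label{eq:info}
I(X_0;V)\le R .
\end{equation}
In both cases the centroid $M=E[X_0|V]$ satisfies
\begin{equation}\label{eq:centroid}
\|M-Y_0\|^2\le\eps ,
\end{equation}
and every square integrable function $S$ of $V$ satisfies
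\begin{equation}\label{eq:orth}
|E[e_0S]|\le\sqrt\eps\,\|S\| .
\end{equation}
\end{lemma}

\noindent\emph{Proof:}
Let $X$ be IID, fix $m$ and $L$, and put $U'=U_{1-m}^{L+m}$.
Stationarity, independence of the source symbols, and the chain rule
give
\begin{align*}
L\,I(X_0;U_{-m}^m,X_1^m)
&\le\sum_{i=1}^L I(X_i;U',X_{i+1}^{L+m})\\
&=\sum_{i=1}^L I(X_i;U'\mid X_{i+1}^{L+m})\\
&\le H(U')\le(L+2m)R .
\end{align*}
Divide by $L$, let $L\to\infty$, and then let $m\to\infty$ to get
(\ref{eq:info}).

It follows from (\ref{eq:info}) and (\ref{eq:drf}) that
$\|X_0-M\|^2\ge D$. When $V=U$ the same bound follows from
(\ref{eq:converse}), since $M$ is then the output of another stationary
decoder. As $Y_0$ is a function of $V$, Pythagoras' theorem gives
\[
D+\eps=\|X_0-M\|^2+\|M-Y_0\|^2 ,
\]
which proves (\ref{eq:centroid}). Finally $E[e_0S]=E[(M-Y_0)S]$, so
(\ref{eq:orth}) follows by Cauchy--Schwarz. \qed

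\subsection{Process approximation}
The first condition is not used later. It is included for completeness,
with essentially the proof of~\cite{GL,MGL}.

\begin{lemma}(Condition 1)
If $D>0$, then a.o.\ codes satisfy $\dbar(X,Y)\to D$,
$\overline H(Y)\to R$, $\overline H(U)\to R$, and $\dbar_0(U,Z)\to0$,
where $Z$ is IID and uniform on $B$.
\end{lemma}

\noindent\emph{Proof:}
Since $\overline H(Y)\le\overline H(U)\le R$, (\ref{eq:converse}) gives
$D\le\dbar(X,Y)\le D+\eps$. For $0<r<R$ we eventually have
$D+\eps<D_X(r)$, and then $\overline H(Y)>r$ by (\ref{eq:converse}).
The last claim follows from Marton's inequality~\cite{Marton}, which
here reads $\dbar_0(U,Z)^2\le\frac{\ln2}{2}(R-\overline H(U))$. \qed

\subsection{Moment conditions}
\begin{lemma}(Condition 2)
For a.o.\ codes of a stationary ergodic source,
\begin{gather*}
Ee_0\to0,\qquad E[e_0Y_0]\to0,\qquad \VAR(e_0)\to D,\\
\VAR(Y_0)\to\sigma^2-D,\qquad
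\frac{\COV(X_0,Y_0)}{\VAR(Y_0)}\to1 .
\end{gather*}
\end{lemma}

\noindent\emph{Proof:}
The norms $\|Y_0\|$ stay bounded, so $S=1$ and $S=Y_0$ in
(\ref{eq:orth}) give the first two limits. Hence $\VAR(e_0)\to D$ and
$\COV(e_0,Y_0)\to0$. For the last two, substitute $X_0=Y_0+e_0$ into
$\VAR(X_0)$ and $\COV(X_0,Y_0)$, and recall that $\sigma^2-D>0$. \qed

\subsection{Finite-order distributions for IID sources}
Condition 3a of~\cite{MGL} is the case $N=1$ of the next lemma.

\begin{lemma}\label{lemma:limit}(Condition 3a)
Let $X$ be IID and fix $N$. Every a.o.\ sequence has a subsequence
along which the law of $Y^N$ converges, weakly and in $\mathcal T_2$,
to an $N$-dimensional Shannon optimal reproduction distribution. If
there is only one such distribution, the whole sequence converges.
\end{lemma}

\noindent\emph{Proof:}
Second moments are bounded, so along a subsequence $(X^N,Y^N)$
converges in law to some $(X^N,W^N)$. Lower semicontinuity of
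distortion and of information, with (\ref{eq:info}) shifted to time
$i$, gives for $0\le i<N$
\begin{equation}\label{eq:limit}
\|X_i-W_i\|^2\le D,\qquad I(X_i;W^N,X_{i+1}^{N-1})\le R .
\end{equation}
By independence and the chain rule, these informations sum to
$I(X^N;W^N)$. Thus $W^N$ attains (\ref{eq:drf}).

Next, $Y_0^2\le2E[X_0^2|V]+2(Y_0-M)^2$. The first terms are uniformly
integrable, being conditional expectations of one integrable variable.
The second tend to zero in mean by (\ref{eq:centroid}). So the $Y_i^2$
are uniformly integrable, and a coupling in which $Y^N\to W^N$ almost
surely (Skorokhod) also converges in mean square. This is convergence
in $\mathcal T_2$. The final claim follows because the argument applies
to every subsequence. \qed

A \emph{splitting} consists of two test channels with input law $\mu$,
informations $I_1,I_2$, and distortions $D_1,D_2$, together with
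weights $p_1,p_2>0$ of sum one, such that
\[
p_1I_1+p_2I_2\le R,\qquad p_1D_1+p_2D_2\le D .
\]
The Shannon optimal distribution is \emph{strongly unique} if the two
channels of every splitting have the same output law. Any two optimal
channels form a splitting, so there is then just one optimal marginal
$\nu$.

\begin{corollary}\label{cor:product}(Condition 3b)
Let $X$ be IID with a strongly unique Shannon optimal distribution
$\nu$. For a.o.\ codes and every $N$, the law of $Y^N$ converges weakly
and in $\mathcal T_2$ to the product $\nu^N$.
\end{corollary}

\noindent\emph{Proof:}
It suffices to show that (\ref{eq:limit}) forces $W^N$ to have law
$\nu^N$. Each $W_i$ is optimal, so it has law $\nu$. We replace source
symbols by reproductions one at a time, in the manner of Lindeberg.
Suppose that
\[
W_0,\ldots,W_{i-1},X_i,\ldots,X_{N-1}
\]
are independent, as they are for $i=0$. Let $F$ be an event, with
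$0<P(F)<1$, determined by the members of this list other than $X_i$.
Then $F$ is independent of $X_i$, and (\ref{eq:limit}) gives
\[
I(X_i;W_i\mid1_F)=I(X_i;W_i,1_F)\le R .
\]
The laws of $(X_i,W_i)$ given $F$ and given $F^c$ therefore form a
splitting. Their output laws agree, so $W_i$ is independent of $F$.
Hence the list stays independent when $W_i$ replaces $X_i$. \qed

The next lemma, proved in the appendices, shows that the hypothesis is
usually automatic and cannot be weakened.

\begin{lemma}\label{lemma:scope}
Let $X$ be IID.
\begin{enumerate}
\item[(a)] Strong uniqueness holds if $D=0$, or if Csisz\'ar's
functional (\ref{eq:functional}) has only one minimizer, or if the
support of $\mu$ is finite or has a finite accumulation point.
\item[(b)] If strong uniqueness fails, there is an a.o.\ sequence such
that, for all large $N$, no subsequence of the laws of $Y^N$ converges
weakly to a product.
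\end{enumerate}
\end{lemma}

\subsection{Asymptotic uncorrelation}
The last condition depends on Lemma~\ref{lemma:key} alone.

\begin{lemma}(Condition 4)
Let $X$ be IID. For every code of finite distortion and every $k\ne0$,
\[
|\COV(Y_0,Y_k)|\le2\sigma\sqrt\eps+\eps .
\]
In particular, a.o.\ reproductions are asymptotically uncorrelated,
uniformly in the lag.
\end{lemma}

\noindent\emph{Proof:}
We may take $k>0$. By stationarity and $\COV(X_0,X_k)=0$,
\begin{align*}
\COV(Y_0,Y_k)&=\COV(Y_0,X_k)-\COV(Y_0,e_k)\\
&=-\COV(e_0,X_k+Y_{-k}).
\end{align*}
The variable $X_k+Y_{-k}$ is a function of $V$. Its standard deviation
is at most $2\sigma+\sqrt\eps$, by (\ref{eq:centroid}) and
$\VAR(M)\le\sigma^2$. Center it and apply (\ref{eq:orth}). \qed

The proofs of the conditions use only that $(X,U)$ is stationary and
that $Y$ is a stationary coding of $U$. They therefore cover
rate-constrained simulation as well. There $Y$ is a coding of the
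uniform IID process $Z$, and asymptotic optimality means
$\dbar(X,Y)\to D$ when $X$ is IID or a stationary coding of an IID
process~\cite{Gray77}. Choose stationary couplings of $X$ and $Y$ whose
distortions tend to $D$, and draw $U=Z$ from its conditional law given
$Y$.

\appendices
\section{Proof of Lemma~\ref{lemma:scope}(a)}
The tools here are classical: the variational formula
of~\cite{Csiszar}, analyticity as in~\cite{Rose}, and the zero counting
used for mixture likelihoods in~\cite{LR}. Information is measured in
nats in this appendix.

Let $\nu_1,\nu_2$ be the output laws of a splitting. If $D=0$, both
equal $\mu$. Otherwise a supporting line to $D_X$ at $R$ gives an $s>0$
such that every test channel obeys
\[
I(X_0;W)+s\|X_0-W\|^2\ge R+sD .
\]
Both channels of the splitting must attain equality. For a probability
distribution $\nu$ put
\begin{equation}\label{eq:functional}
G_\nu(x)=\int e^{-s(x-y)^2}d\nu(y),\quad
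\Phi(\nu)=-E\ln G_\nu(X_0).
\end{equation}
With $H(\cdot\|\cdot)$ denoting relative entropy, the Gibbs variational
formula says that
\[
-\ln G_\nu(x)=\min_Q\Bigl\{H(Q\|\nu)+s\int(x-y)^2dQ(y)\Bigr\}.
\]
Averaging over $x$ shows that $\Phi(\nu)$ is the minimum over test
channels of
\[
I(X_0;W)+H(P_W\|\nu)+s\|X_0-W\|^2 .
\]
Thus $\Phi\ge R+sD$, with equality at $\nu_1$ and $\nu_2$. This settles
the case of a unique minimizer. In general, strict convexity of $-\ln$
gives $G_{\nu_1}=G_{\nu_2}$ $\mu$-almost everywhere, and by continuity
on the whole support of $\mu$.

If the support has a finite accumulation point, these two entire
functions coincide. Taking Fourier transforms gives $\nu_1=\nu_2$.

Now let the support be $\{x_1,\ldots,x_m\}$, and set
\[
h(y)=\sum_{i=1}^m\mu\{x_i\}\,e^{-s(x_i-y)^2}/G_{\nu_1}(x_i).
\]
The derivative of $\Phi((1-t)\nu_1+t\delta_y)$ at $t=0$ is $1-h(y)$, so
$h\le1$. Also $\int h\,d\nu_j=1$ for $j=1,2$, so both laws are carried
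by $A=\{h=1\}$.

By Rolle's theorem and induction, a nonzero sum
$\sum_iP_i(y)e^{b_iy}$, with real polynomials $P_i$ and distinct real
$b_i$, has fewer than $\sum_i(1+\deg P_i)$ real zeros. Hence
$e^{sy^2}h'(y)$ has at most $2m-1$ zeros. It vanishes at each point of
$A$ and between any two of them, so $|A|\le m$. Then
$e^{sx^2}(G_{\nu_1}-G_{\nu_2})(x)$ is a combination of at most $m$
exponentials and has $m$ zeros. Its coefficients vanish, so
$\nu_1=\nu_2$. \qed

\section{Proof of Lemma~\ref{lemma:scope}(b)}
We time-share slowly between the channels of a splitting with output
laws $\nu_1\ne\nu_2$. Choose a continuous function $a$ with $|a|\le1$
whose means $m_j=\int a\,d\nu_j$ differ. Fix $\delta>0$.

Quantize each channel output finely, and replace it by $0$ with a small
independent probability. This makes $p_1I_1+p_2I_2<R$ while changing
the $D_j$ and $m_j$ arbitrarily little. The covering
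theorem~\cite{CPC} states that, for a finite-valued pair $(X',W)$ and
$r>I(X';W)$, IID blocks of $L$ copies of $X'$ can be mapped to at most
$2^{Lr}$ words so that the joint empirical distribution tends in
probability to the law of $(X',W)$. Apply it to each channel, with $X'$
a fine quantization of $X_0$, and concatenate the two codes. We obtain
$L>1/\delta$ and a map $q=(q_0,\ldots,q_{L-1})$ on $\R^L$ such that:
\begin{itemize}
\item $q$ takes at most $2^{LR'}$ values, where $R'<R$;
\item its distortion per letter is at most $D+\delta$;
\item the average of $Ea(q_i(X^L))$ is within $\delta$ of $m_1$ over
$i<p_1L$, and within $\delta$ of $m_2$ over the other $i$.
\end{itemize}

To make the code stationary, fix a set $C$ with $0<\mu(C)<1$. Call $t$
a marker if $X_{t-\ell},\ldots,X_{t-1}\in C$, an event of probability
$\rho=\mu(C)^\ell$. Call $t$ a start if its distance from the latest
marker at or before $t$ is a multiple of $L$. Successive starts are at
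most $L$ apart, and any shorter gap ends at a marker. So the
probability $\lambda$ of a start satisfies $1\le\lambda L\le1+L\rho$.
Let $-J$ be the latest start at or before $0$, and define a stationary
process $Y$ by
\[
Y_0=q_J(X_{-J}^{L-1-J}).
\]
Whether $t$ is a start depends only on symbols before $t$. Hence the
law of $(J,X_{-J}^{L-1-J})$ is at most $\lambda L$ times the product of
the uniform law on $\{0,\ldots,L-1\}$ and $\mu^L$. It is therefore
within $L\rho$ of that product in total variation, and the distortion
is at most $(1+L\rho)(D+\delta)$. Describing the markers, and one word
for each start, gives
\[
\overline H(Y)\le h_2(\rho)+\lambda LR',
\]
where $h_2$ is the binary entropy function. Take $\ell$ so large that
this is less than $R$ and $L\rho<\delta$.

Krieger's generator theorem~\cite{Krieger} states that an ergodic
process of entropy rate less than $\log|B|$ has an invertible
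stationary coding into the alphabet $B$. Thus $Y$ is the reproduction
of a rate-$R$ code, and letting $\delta\to0$ gives an a.o.\ sequence.

Let $F=\{J<p_1L\}$. By construction,
\[
\COV(1_F,a(Y_0))\to\gamma=p_1p_2(m_1-m_2)\ne0 .
\]
The event $F$ differs from its $k$-fold shift with probability at most
$2|k|\lambda\to0$, so the same limit holds with $Y_k$ in place of
$Y_0$. By Cauchy--Schwarz,
\[
\liminf\VAR\Bigl(\frac1N\sum_{k<N}a(Y_k)\Bigr)\ge\gamma^2 .
\]
Along a subsequence with a product limit, this variance would tend to
at most $1/N$. That is impossible for $N>\gamma^{-2}$. \qed

\end{document}
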